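\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{On generic polynomials for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jensen, Ledet and Yui conjectured that when a finite group has a generic polynomial, it has one with as few parameters as its essential dimension. We prove this for an abelian group over a field $k$ of characteristic $0$, provided that the primes $p$ dividing its order are large with respect to its rank and to the cyclotomic degrees involved, and that each degree $[k(\zeta_p):k]$ has at most two prime factors. For a group of large prime order and any degree, we show that the conjecture is equivalent to the rationality of a cyclotomic torus, predicted by Voskresenskii.
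\end{abstract}

\section{The result}

Let $k$ be a field of characteristic $0$ and $G$ a finite group. A monic polynomial $P\in k(t_1,\ldots,t_m)[x]$ with Galois group $G$ is \emph{generic} if every Galois extension with group $G$ of a field $L\supset k$ is the splitting field of $P(a,x)$ for some $a\in L^m$. The least possible $m$ is the \emph{generic dimension} $\gd_kG$. Let $V$ be the regular representation of $G$. The \emph{essential dimension} $\ed_kG$ of \cite{B-R} is the least transcendence degree of a $G$-stable field $k\subset F\subset k(V)$ on which $G$ acts faithfully. One has $\ed_kG\le\gd_kG$, and Jensen, Ledet and Yui conjectured that equality holds whenever $\gd_kG$ is finite (\cite{J-L-Y}, \S 8.5).

Here is some of the earlier work on cyclic groups. Ledet \cite{L} proved $\ed_\Q(\Z/p)\le\varphi(p-1)$ by means of a monomial action, and Kida \cite{Ki} used isogenies of tori to describe cyclic extensions in the absence of roots of unity. Florence \cite{F} computed $\ed_k(\Z/p^a)$ when $k$ contains $\zeta_p$. His lower bound is insensitive to extensions of degree prime to $p$, so it does not detect the extension $k(\zeta_p)/k$, which is our concern here. Reichstein \cite{R} showed that the boundedness of Fano varieties gives lower bounds of another kind, which tend to infinity along certain sequences of groups.

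Let $K/k$ be a cyclic extension of degree $n$, with group generated by $\sigma$. We denote by $T_K$ the $k$-torus of dimension $\varphi(n)$ with character lattice $\OO_n=\Z[\sigma]/(\Phi_n(\sigma))\cong\Z[\zeta_n]$. It is stably rational, and Voskresenskii conjectured that it is rational (\cite{V}, ch.~2). This is known when $n$ has at most two prime factors, the case of two primes being due to Klyachko (\cite{Kl}; see also \cite{V}, \cite{F-G}). Over finite fields these are the tori of Rubin and Silverberg \cite{R-S}.

Let $A$ be a finite abelian group. For each cyclic extension $K\subset\bar k$ of $k$, let $r_K(A)$ be the maximum of $\dim_{\F_p}A/pA$ over the primes $p$ such that $k(\zeta_p)=K$, or $0$ if there is no such prime. We put
\[
\rho_k(A)=\sum_K r_K(A)\,\varphi([K:k]).
\]

\begin{theorem}
For every integer $d$ there is a constant $c(d)$ with the following property. Let $k$ be a field of characteristic $0$, and $A$ a finite abelian group of exponent $e$. Assume that $\rho_k(A)\le d$, that $[k(\zeta_e):k]$ is prime to $e$, and that all prime factors of $e$ exceed $c(d)$. Then:

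\smallskip
{\rm a)} $\ed_kA=\rho_k(A)$.

{\rm b)} If $[k(\zeta_p):k]$ has at most two prime factors for each prime $p\mid e$, then $\gd_kA=\ed_kA$.

{\rm c)} If $A$ has prime order $p$, then $\gd_kA=\ed_kA$ if and only if the torus $T_{k(\zeta_p)}$ is rational over $k$.
\end{theorem}

For instance, fix $n$, take a large prime $p\equiv1\pmod n$, and let $k$ be the subfield of index $n$ in $\Q(\zeta_p)$. For $n=15$ we get $\ed_k(\Z/p)=\gd_k(\Z/p)=8$. For $n=30$ the essential dimension is again $8$, and a generic polynomial with $8$ parameters exists exactly when Voskresenskii's conjecture holds for $T_{\Q(\zeta_p)}$.

\begin{corollary}
Assume the conjecture of Jensen, Ledet and Yui for groups of prime order over number fields. Then for every $n$ the torus attached to $\F_{\ell^n}/\F_\ell$ is rational for all $\ell$ in a set of primes of positive density.
\end{corollary}

The theorem falls short of deciding the conjecture for all abelian groups, in two respects. The constant $c(d)$ is not explicit, and nothing is proved for smaller primes. And when $[k(\zeta_p):k]$ has three or more prime factors we obtain only the equivalence c): we neither prove nor disprove that $T_K$ is rational.

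\section{The proof}

We will use several times that the order of a finite subgroup of $GL_d(\Z)$ has no prime factor larger than $d+1$. We write $W_K=\OO_n\otimes\Q$. This is an irreducible representation of $\Gal(\bar k/k)$ over $\Q$, and it determines $K$. The first lemma is a form of Serre's bound for finite subgroups of tori \cite{S}.

\begin{lemma}\label{tori}
Let $H$ be a connected linear algebraic group over $k$ whose maximal tori have dimension $\le d$. Let $A\subset H(k)$ be a finite abelian group whose order has no prime factor $\le d+1$. Then $A$ is contained in a $k$-torus $S\subset H$. If $M$ is the character lattice of $S$, then $M\otimes\Q$ contains $\bigoplus_KW_K^{r_K(A)}$; in particular $\dim S\ge\rho_k(A)$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim H$. The elements of $A$ are semisimple. If they are all central, they lie in every maximal torus, and $H$ has a maximal torus defined over $k$.

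Otherwise let $s\in A$ be non-central, and let $C$ be its centralizer, so that $\dim C<\dim H$. Over $\bar k$, choose a maximal torus $R$ of $H$ containing $s$. Since the maximal tori of $C^\circ$ are conjugate, we have $C=C^\circ\cdot N_C(R)$. The centralizer of $R$ in $H$ is connected, hence contained in $C^\circ$. So $C/C^\circ$ is a subquotient of the Weyl group of $H$, which embeds in $GL_d(\Z)$. Its order is therefore prime to that of $A$. Thus $A\subset C^\circ$, and the induction hypothesis provides $S$.

Let $\Gamma$ be the image of $\Gal(\bar k/k)$ in $GL(M)$. Let $p$ be a prime dividing $|A|$, and put $r=\dim A/pA$ and $K=k(\zeta_p)$. The inclusion $(\Z/p)^r\subset S(k)$ gives a surjection of Galois modules $M/pM\to\mu_p^r$. So the cyclotomic character modulo $p$ factors through $\Gamma$. As $p$ does not divide $|\Gamma|$, its Teichm\"uller lift $\Gamma\to\Z_p^*$ occurs at least $r$ times in $M\otimes\Q_p$. The only irreducible rational representation containing this character is $W_K$, which contains it once. Hence $M\otimes\Q$ contains $W_K^r$. Since the $W_K$ are pairwise non-isomorphic, the lemma follows.
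\end{proof}

The next step follows the method of Prokhorov and Shramov \cite{P-S}: run an equivariant minimal model program and use the boundedness of Fano varieties.

\begin{proposition}
For every $d$ there is a constant $c(d)$ with the following property. Let $X$ be a geometrically rationally connected variety of dimension $\le d$ over a field $k$ of characteristic $0$. Let $A$ be a finite abelian group of birational automorphisms of $X$, whose order has no prime factor $\le c(d)$. Then $\dim X\ge\rho_k(A)$.

Suppose moreover that $A$ has prime order $p$, that $\dim X=\rho_k(A)$, and that $X(k)$ is dense. Then $X$ is $A$-equivariantly birational to a $k$-torus $S$ isogenous to $T_{k(\zeta_p)}$, on which $A\subset S(k)$ acts by translation.
\end{proposition}

\begin{proof}
By Birkar's theorem \cite{B}, the terminal Fano varieties $Z$ of dimension $\le d$ over an algebraically closed field of characteristic $0$ form a bounded family. So a fixed multiple of $-K_Z$ embeds them in projective spaces $\PP^N$, with finitely many values of $N$ and finitely many Hilbert polynomials; by the Lefschetz principle these can be chosen independently of the field. The group $\Aut Z$ is the stabilizer in $PGL_{N+1}$ of the Hilbert point of $Z$. These stabilizers are the fibres of a morphism of finite type, so their number of components is at most some $c_0(d)$. We take $c(d)=\max(c_0(d),d+1)$.

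We prove the inequality by induction on $\dim X$, the case of a point being trivial. We may assume that $X$ is smooth and projective and that $A$ acts regularly. By the equivariant minimal model program over $k$ (\cite{BCHM}, \cite{P}), we can replace $X$ by a terminal projective model with an $A$-equivariant Mori fibration $X\to Y$. Here $Y$ is geometrically rationally connected, $\dim Y<\dim X$, and the generic fibre $Z$ is a terminal Fano variety over $k'=k(Y)$.

Let $A_0$ be the kernel of the action of $A$ on $Y$. It acts faithfully on $Z$, and by the choice of $c(d)$ it lies in the connected linear group $(\Aut Z)^\circ$. A torus acting faithfully on $Z$ acts generically freely, so its dimension is at most $\dim Z$. Lemma~\ref{tori} gives a $k'$-torus $S\subset\Aut Z$ containing $A_0$, with
\[
\dim Z\ \ge\ \dim S\ \ge\ \rho_{k'}(A_0)\ =\ \rho_k(A_0);
\]
the last equality holds because $k$ is algebraically closed in $k'$. By induction, $\dim Y\ge\rho_k(A/A_0)$. Since $r_K(A)\le r_K(A_0)+r_K(A/A_0)$ for every $K$, we obtain $\dim X\ge\rho_k(A)$.

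Assume now the hypotheses of the second assertion. As $\dim Y<\rho_k(A)$, the group $A$ cannot act faithfully on $Y$, so $A_0=A$. The displayed inequalities then force $\dim S=\dim Z=\dim X$. Thus $Y=\operatorname{Spec}k$, and $S$ is a $k$-torus, isogenous to $T_{k(\zeta_p)}$ by Lemma~\ref{tori}. It has a dense free orbit in $X$, and this orbit contains a rational point $x$. The map $s\mapsto s\cdot x$ is the required birational map.
\end{proof}

We also need the following instance of the ideal class obstruction of Swan \cite{Sw} and Voskresenskii \cite{V}. We include its short proof.

\begin{lemma}\label{ideal}
A $k$-rational torus which is isogenous to $T_K$ is isomorphic to $T_K$.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gal(K/k)$ and $n=|\Gamma|$. The character lattice $I$ of our torus is a fractional ideal of $\OO_n$. Since the torus is stably rational, there is an exact sequence $0\to I\to P\to Q\to0$, where $P$ and $Q$ are permutation $\Gamma$-lattices (\cite{E-M}, Theorem~1.6).

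Write $x^n-1=\Phi_n(x)\Psi(x)$. The $\Z[\Gamma]$-module $\OO_n$ has a periodic free resolution whose maps are alternately $\Phi_n(\sigma)$ and $\Psi(\sigma)$. As $\Psi(\sigma)$ is injective on $I$, we get $\Ext^1_\Gamma(\OO_n,I)=0$, whence an exact sequence of $\OO_n$-modules
\[
0\to I\to\Hom_\Gamma(\OO_n,P)\to\Hom_\Gamma(\OO_n,Q)\to0 .
\]
For a subgroup $\Gamma'\subset\Gamma$, the module $\Hom_\Gamma(\OO_n,\Z[\Gamma/\Gamma'])$ is free of rank one if $\Gamma'$ is trivial, and zero otherwise. So $I$ is stably free over the Dedekind ring $\OO_n$, and therefore free.
\end{proof}

\begin{proof}[Proof of the theorem]
We first construct an $A$-torsor of dimension $\rho=\rho_k(A)$ from an isogeny of tori, as in \cite{L} and \cite{Ki}. We choose the lattice so that the \emph{quotient} is a product of tori $T_K$.

Write $A$ as a direct sum of cyclic groups $\Z/m$, where all the prime factors $p$ of a given $m$ define the same field $K=k(\zeta_p)$, and where $r_K(A)$ summands belong to each $K$. Consider one summand, and put $n=[K:k]$. Since $[k(\zeta_e):k]$ is prime to $e$, we have $k(\zeta_m)=K$. A generator $\sigma$ of $\Gal(K/k)$ acts on $\mu_m$ through an element $u\in(\Z/m)^*$ with $u^n=1$, which has order $n$ modulo each prime factor of $m$. So $\Phi_j(u)$ is invertible for each proper divisor $j$ of $n$, and $\Phi_n(u)=0$. Let $\mathfrak a$ be the kernel of the homomorphism $\OO_n\to\Z/m$ sending $\sigma$ to $u$. The Galois module $\mathfrak a^{-1}/\OO_n\cong\OO_n/\mathfrak a$ is isomorphic to $\mu_m$. Hence the torus with character lattice $\mathfrak a^{-1}$ contains the constant group $\Z/m$, with quotient $T_K$. Taking the product over all summands gives an exact sequence
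\[
1\to A\to S\xrightarrow{\ \pi\ }T\to1,\qquad T=\prod_KT_K^{\,r_K(A)} .
\]

Let $L$ be a field containing $k$. The group $H^1(L,S)$ is killed by $[k(\zeta_e):k]$, and $H^1(L,A)$ is killed by $e$. So the map $H^1(L,A)\to H^1(L,S)$ is zero, and every $A$-torsor over $L$ is the fibre of $\pi$ at some point $t\in T(L)$. It is also the fibre at each point of $t\cdot\pi(S(L))$, and this set is dense in $T_L$ because $S$ is unirational. We draw two consequences.

\smallskip
(i) \emph{We have $\ed_kA\le\rho$.} Take $L=k(V)^A$. We get an $A$-equivariant morphism $\operatorname{Spec}k(V)\to S$. The residue field of its image is an $A$-stable subfield of $k(V)$ of transcendence degree $\le\rho$, and $A$ acts faithfully on it because it acts freely on $S$.

(ii) \emph{If $T$ is rational, then $\gd_kA\le\rho$.} Write $k(T)=k(t_1,\ldots,t_\rho)$, and let $P$ be the minimal polynomial of a primitive element of $k(S)/k(T)$. Over a dense open subset $U$ of $T$, the covering $\pi$ is given by the equation $P=0$. Every $A$-torsor over $L$ is the fibre of $\pi$ at a point of $U(L)$, so $P$ is generic.

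\smallskip
Let $F\subset k(V)$ be an $A$-stable subfield of transcendence degree $\le\rho$ on which $A$ acts faithfully. It is the function field of a $k$-unirational variety $X$, which is geometrically rationally connected and has a dense set of rational points. The Proposition gives $\dim X\ge\rho$. With (i), this proves a).

Let now $P$ be a generic polynomial with $m$ parameters. Then $k(V)$ is the splitting field over $k(V)^A$ of $P(a,x)$, for some $a=(a_1,\ldots,a_m)$ with $a_i\in k(V)^A$. Let $F$ be the field generated over $k$ by the $a_i$ and the roots of $P(a,x)$. It is stable under $A$, which acts faithfully on it, and it is algebraic over $k(a)$. Hence $m\ge\rho$. Under the hypothesis of b), each factor of $T$ is rational by \cite{Kl}, so b) follows from (ii). So does the ``if'' part of c).

Finally suppose that $A$ has prime order $p$ and that $m=\rho$. Then $F$ has transcendence degree $m$, so the $a_i$ are algebraically independent. Therefore $F/k(a)$ has degree $|A|$, and $F^A=k(a)$ is purely transcendental over $k$. By the Proposition, $F$ is the function field of a torus $S'$ isogenous to $T_{k(\zeta_p)}$, on which $A$ acts by translation. Thus $S'/A$ is a rational torus isogenous to $T_{k(\zeta_p)}$. By Lemma~\ref{ideal} it is isomorphic to $T_{k(\zeta_p)}$, which is therefore rational.
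\end{proof}

\begin{proof}[Proof of the corollary]
Choose a prime $p\equiv1\pmod n$ with $p>c(\varphi(n))$, and let $k$ be the subfield of index $n$ in $K=\Q(\zeta_p)$. A cyclic group of odd order has a generic polynomial over $k$ (\cite{J-L-Y}, ch.~5). So the conjecture applies, and $T_K$ is rational by c).

A birational map $T_K\dashrightarrow\PP^{\varphi(n)}$ reduces to a birational map modulo all but finitely many primes of $k$. If a prime $\ell$ has order $n$ modulo $p$, then it splits completely in $k$, and the primes above it are inert in $K$. The reduction of $T_K$ at such a prime is the torus attached to $\F_{\ell^n}/\F_\ell$. These primes $\ell$ have positive density by Dirichlet's theorem.
\end{proof}

\noindent\textit{Remark}. In b) we used only that $T$ is rational. Each $T_K$ is stably rational, so this also holds when the factors of $T$ with at most two primes have large enough total dimension with respect to the other factors.

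\begin{thebibliography}{BCHM}

\bibitem[B]{B} C. Birkar: \textsl{Singularities of linear systems and boundedness of Fano varieties}. Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan: \textsl{Existence of minimal models for varieties of log general type}. J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[B-R]{B-R} J. Buhler, Z. Reichstein: \textsl{On the essential dimension of a finite group}. Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[E-M]{E-M} S. Endo, T. Miyata: \textsl{Invariants of finite abelian groups}. J. Math. Soc. Japan \textbf{25} (1973), 7--26.

\bibitem[F]{F} M. Florence: \textsl{On the essential dimension of cyclic $p$-groups}. Invent. Math. \textbf{171} (2008), 175--189.

\bibitem[F-G]{F-G} M. Florence, M. van Garrel: \textsl{A constructive approach to a conjecture by Voskresenskii}. \texttt{arXiv:1608.05942}.

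\bibitem[J-L-Y]{J-L-Y} C. Jensen, A. Ledet, N. Yui: \textsl{Generic polynomials}. MSRI Publications \textbf{45}, Cambridge University Press, 2002.

\bibitem[Ki]{Ki} M. Kida: \textsl{Kummer theory for norm algebraic tori}. J. Algebra \textbf{293} (2005), 427--447.

\bibitem[Kl]{Kl} A. Klyachko: \textsl{On the rationality of tori with cyclic splitting field}. Arithmetic and geometry of varieties, Kuibyshev University, 1988, 73--78.

\bibitem[L]{L} A. Ledet: \textsl{On the essential dimension of some semi-direct products}. Canad. Math. Bull. \textbf{45} (2002), 422--427.

\bibitem[P]{P} Yu. Prokhorov: \textsl{Equivariant minimal model program}. Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem[P-S]{P-S} Yu. Prokhorov, C. Shramov: \textsl{Jordan property for groups of birational selfmaps}. Compositio Math. \textbf{150} (2014), 2054--2072.

\bibitem[R]{R} Z. Reichstein: \textsl{The Jordan property of Cremona groups and essential dimension}. Arch. Math. \textbf{111} (2018), 449--455.

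\bibitem[R-S]{R-S} K. Rubin, A. Silverberg: \textsl{Torus-based cryptography}. CRYPTO 2003, Lecture Notes in Comput. Sci. \textbf{2729}, 349--365.

\bibitem[S]{S} J.-P. Serre: \textsl{Bounds for the orders of the finite subgroups of $G(k)$}. Group representation theory, EPFL Press, 2007, 405--450.

\bibitem[Sw]{Sw} R. Swan: \textsl{Invariant rational functions and a problem of Steenrod}. Invent. Math. \textbf{7} (1969), 148--158.

\bibitem[V]{V} V. Voskresenskii: \textsl{Algebraic groups and their birational invariants}. Transl. Math. Monographs \textbf{179}, Amer. Math. Soc., 1998.

\end{thebibliography}
\end{document}
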